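\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}[1]{{\searrow}#1}
\newcommand{\up}[1]{{\nearrow}#1}
\newcommand{\ev}{\mathsf{even}}
\newcommand{\od}{\mathsf{odd}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{maintheorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Schubert Products for Permutations with Complementary Ascents}
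\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cut $\{1,\dots,n\}$ into three intervals. Three permutations have \emph{complementary ascents} if each is increasing on a different one of the intervals. We prove that the intersection number of their Schubert classes counts puzzles built from the almost separated descent pieces of Knutson and Zinn-Justin. Equivalently, for arbitrary $\pi$ and $\rho$ we give a positive rule for $c_{\pi,\rho}^\sigma$ whenever $\sigma$ descends at every position strictly between the first descent of $\pi$ and the last descent of $\rho$. The rule covers separated and almost separated descents, and it expands the whole product for two further families of pairs, whose descents can overlap arbitrarily much. The proof rests on Monk's rule and an identity in a Clifford algebra.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Schubert structure constants} are defined by the expansion $\Sch_\pi\Sch_\rho=\sum_\sigma c_{\pi,\rho}^\sigma\Sch_\sigma$ of a product of Schubert polynomials. They count points in intersections of Schubert varieties, so they are nonnegative. A combinatorial rule that exhibits this is known only for special families of permutations.

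Huang \cite{Huang} gave a tableau rule for pairs with \textbf{separated descents}, meaning that $\Des(\rho)\subseteq[1,k]$ and $\Des(\pi)\subseteq[k,\infty)$ for some $k$. It extends rules of Kogan \cite{Kogan}, Knutson--Yong \cite{KY} and Lenart \cite{Lenart}. Further rules for the same pairs, including equivariant and $K$-theoretic ones, are in \cite{KZ3,HP,FGX,Samuel}. Knutson and Zinn-Justin \cite{KZ3} measure the failure of separation by the \textbf{overlap}
\[
\#\bigl((\Des(\pi)\cup\Des(\rho))\cap[\min\Des(\pi),\max\Des(\rho)]\bigr).
\]
Separated descents have overlap at most $1$, and \cite[Theorem 2]{KZ3} is a puzzle rule for overlap $2$, the case of \textbf{almost separated descents}. To our knowledge this is the weakest separation condition for which a rule has been proved. Under hypotheses of other kinds there are rules for two-step and three-step flag varieties \cite{Coskun,BKPT,KZ1}, for inverse Grassmannian permutations \cite{PW}, for two-row Schur polynomials \cite{Yu}, and under Samuel's domination condition \cite{Samuel}.

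In this paper we remove the bound on the overlap by treating the three permutations symmetrically. Fix $0\le r\le s\le n$, and cut $[n]=\{1,\dots,n\}$ into the possibly empty intervals
\[
I_1=[1,r],\qquad I_2=[r+1,s],\qquad I_3=[s+1,n].
\]
A triple $(\pi,\tau,\rho)$ in $S_n$ has \textbf{complementary ascents} at $(r,s)$ if $\pi$ is increasing on $I_1$, $\tau$ is increasing on $I_2$, and $\rho$ is increasing on $I_3$. Each permutation is unrestricted outside its own interval.

Our rule uses the pieces of \cite[Theorem 2]{KZ3}. Take an equilateral triangle of side $n$ with horizontal base and apex at the top, and divide it into unit triangles. Every unit triangle, whether it points up or down, has a rising edge $/$, a falling edge $\backslash$, and a horizontal edge. A \textbf{puzzle} labels the slanted edges by subsets of $[n]$ and the horizontal edges by symbols $\dn i$, $\up i$ (for $i\in[n]$), $\ev$, $\od$. In each unit triangle, the rising label $R$, the horizontal label $\theta$ and the falling label $F$ must satisfy one of the following:
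\begin{equation}\label{eq:pieces}
\begin{array}{ll}
\theta=\dn i, & R=F\sqcup\{i\}\text{ and }i=\min R;\\
\theta=\up i, & F=R\sqcup\{i\}\text{ and }i=\max F;\\
\theta=\ev, & R=F=\varnothing;\\
\theta=\od, & R=F\text{ is a singleton.}
\end{array}
\end{equation}
The \textbf{boundary} of a triple with complementary ascents is obtained by writing the inverses of the three permutations clockwise along the three sides, and translating each letter $i$ as follows:
\begin{equation}\label{eq:boundary}
\begin{array}{c|c|ccc}
\text{side}&\text{word}& i\in I_1& i\in I_2& i\in I_3\\ \hline
\text{NW}&\rho^{-1}(1)\cdots\rho^{-1}(n)&\{i\}&\{i\}&\varnothing\\
\text{NE}&\pi^{-1}(1)\cdots\pi^{-1}(n)&\varnothing&\{i\}&\{i\}\\
\text{S}&\tau^{-1}(1)\cdots\tau^{-1}(n)&\dn i&\od&\up i
\end{array}
\end{equation}
Let $N_{r,s}(\pi,\tau,\rho)$ be the number of puzzles with this boundary, and let $w_0$ be the longest element of $S_n$. We prove the following as Theorem~\ref{thm:main}.

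\begin{maintheorem}
If $(\pi,\tau,\rho)$ has complementary ascents at $(r,s)$, then
\[
\int_{Fl_n}\Sch_\pi\Sch_\tau\Sch_\rho=N_{r,s}(\pi,\tau,\rho).
\]
Equivalently, let $\pi,\rho,\sigma\in S_n$ satisfy
\[
\Des(\pi)\subseteq[r,n],\qquad \Des(\rho)\subseteq[1,s],\qquad \Des(\sigma)\supseteq[r+1,s-1].
\]
Then $c_{\pi,\rho}^\sigma=N_{r,s}(\pi,w_0\sigma,\rho)$.
\end{maintheorem}

For example, let $n=6$, $(r,s)=(2,4)$, $\pi=143265$, $\rho=215436$ and $\sigma=356124$. There are two puzzles, so $c_{\pi,\rho}^\sigma=2$. Each line below lists the horizontal labels at the bottom of one row, together with the two boundary labels of that row. These determine all remaining labels.
\[
\small
\begin{array}{c|c|c|c}
\text{NW}&\text{first puzzle}&\text{second puzzle}&\text{NE}\\ \hline
\varnothing&\ev&\ev&\varnothing\\
\{3\}&\dn3\ \ \up4&\dn3\ \ \up4&\{4\}\\
\{4\}&\dn4\ \ \up4\ \ \od&\od\ \ \dn3\ \ \up3&\{3\}\\
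\varnothing&\ev\ \ \od\ \ \up5\ \ \dn5&\up2\ \ \dn2\ \ \od\ \ \ev&\varnothing\\
\{1\}&\dn1\ \ \up5\ \ \od\ \ \up6\ \ \dn5&\up2\ \ \dn1\ \ \od\ \ \dn2\ \ \up6&\{6\}\\
\{2\}&\od\ \ \up5\ \ \dn1\ \ \up6\ \ \dn2\ \ \od&\od\ \ \up5\ \ \dn1\ \ \up6\ \ \dn2\ \ \od&\{5\}
\end{array}
\]
Neither permuting the three classes nor descent-cycling turns this into an almost separated or a three-step problem; see Example~\ref{ex:rigid}.

For $r=s$ the condition on $\sigma$ is empty, and the theorem computes the constants of \cite{Huang}. More generally, we obtain \emph{every} coefficient of $\Sch_\pi\Sch_\rho$ when $\Des(\pi)$ and $\Des(\rho)$ are contained in two different sets from the list
\begin{equation}\label{eq:D}
D_1=[1,r]\cup\{s\},\qquad D_2=[r,s],\qquad D_3=\{r\}\cup[s,\infty).
\end{equation}
This is Corollary~\ref{cor:full}. The choice $D_1,D_3$ is the almost separated case. The other two choices allow separated permutations to share an additional last descent, or an additional first descent. Their overlap can be as large as $s-r+1$.

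Let us say what is borrowed and what is new. The pieces, their charges, and their origin in the vector and spin representations of type $D$ are due to Knutson and Zinn-Justin. In their rule the two slanted sides have a single letter in common, possibly repeated, which forces $\pi$ and $\rho$ to be increasing on $I_2$. We let these sides share any number of distinct letters, in any two orders. Our proof does not use the Yang--Baxter equation. Each letter $i$ occurs on exactly two sides, and we show that multiplication by $x_i$ can be moved from one of them to the other without changing the puzzle count. This reduces the theorem to the case $\tau=\mathrm{id}$. Proving a puzzle rule by checking it against a Monk or Pieri rule is the strategy of \cite{KT,BKPT}. The operator we use for the check is a generator of Drinfeld's Yangian \cite{Drinfeld}; see \cite{MO} for the relation between Yangians and multiplication by divisors. We verify by hand everything we need about it.

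Section 2 restates Monk's rule in terms of words and computes the charge of a puzzle. Section 3 shows how to move a variable from one side to another. Section 4 proves the main theorem and derives the rules for whole products of two or more factors. Section 5 compares the result with the earlier rules, and Section 6 discusses its limits.

\section{Preliminaries}

We fix $n,r,s$, and write $N=N_{r,s}$. For a statement $\mathcal P$, the symbol $[\mathcal P]$ is $1$ if $\mathcal P$ holds and $0$ otherwise. We write $\eps_0,\dots,\eps_n$ for the standard basis of $\Z^{n+1}$, and $\eps_X=\sum_{a\in X}\eps_a$.

\subsection{Schubert classes and Monk's rule}

We use the following standard facts \cite{Macdonald,Manivel}. The ring $A=H^*(Fl_n)$ is the quotient of $\Z[x_1,\dots,x_n]$ by the ideal generated by the symmetric polynomials without constant term. The $\Sch_w$ with $w\in S_n$ form a basis of $A$, with structure constants $c_{\pi,\rho}^\sigma$. The divided difference $\partial_j$ sends $\Sch_w$ to $\Sch_{ws_j}$ if $j\in\Des(w)$, and to $0$ otherwise. Integration over $Fl_n$ is the operator $\partial_{w_0}\colon A\to\Z$, and
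\begin{equation}\label{eq:dual}
\int\Sch_\pi\Sch_\rho=[\pi=w_0\rho],\qquad\text{so that}\qquad c_{\pi,\rho}^\sigma=\int\Sch_\pi\Sch_{w_0\sigma}\Sch_\rho .
\end{equation}
Monk's rule states that, in $A$,
\begin{equation}\label{eq:monk}
x_i\Sch_w=\sum_{j\in[n]:\ \ell(wt_{ij})=\ell(w)+1}\sgn(j-i)\,\Sch_{wt_{ij}},
\end{equation}
where $t_{ij}$ is the transposition of $i$ and $j$.

For $t\in\{1,2,3\}$, let $A_t\subseteq A$ be the span of the $\Sch_w$ with $w$ increasing on $I_t$.

\begin{lemma}\label{lem:gen}
$A_t$ is the subring of $A$ generated by the $x_i$ with $i\notin I_t$.
\end{lemma}

\begin{proof}
A polynomial in these variables is killed by $\partial_j$ whenever $j,j+1\in I_t$, so its class lies in $A_t$. Conversely, if $w$ is increasing on $I_t$, then $\Sch_w$ is symmetric in the variables indexed by $I_t$. The elementary symmetric polynomials in those variables lie in the subring, because
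$\prod_{i\in I_t}(1+x_iz)=\prod_{i\notin I_t}(1+x_iz)^{-1}$ in $A[[z]]$.
\end{proof}

For $w$ increasing on $I_t$, let $\word_t(w)$ be the word $w^{-1}(1)\cdots w^{-1}(n)$ with all letters of $I_t$ replaced by one new letter, the \textbf{blank}. In the order on letters, the blank takes the place of the interval $I_t$. Then $\word_t$ is a bijection onto the rearrangements of $\word_t(\mathrm{id})$, and $\word_t(w)$ has $\ell(w)$ inversions.

Write $y^{ab}$ for the word $y$ with the letters in positions $a$ and $b$ exchanged. For $i\notin I_t$, define a linear operator on the span of these words by
\begin{equation}\label{eq:M}
M_i\,y=\sum_{a<b,\ y_a<y_b}\bigl([y_a=i]-[y_b=i]\bigr)\,y^{ab}.
\end{equation}

\begin{lemma}\label{lem:monk}
Every term of $M_i\word_t(w)$ has more than $\ell(w)$ inversions. The terms with exactly $\ell(w)+1$ inversions are the words of the terms of \eqref{eq:monk}, with the same signs.
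\end{lemma}

\begin{proof}
Exchanging $y_a<y_b$ raises the number of inversions by $1+2p+q$. Here $p$ counts the letters between positions $a$ and $b$ whose value is strictly between $y_a$ and $y_b$, and $q$ counts those equal to $y_a$ or $y_b$. If the increase is $1$, then no blank has jumped over another blank. The new word is therefore $\word_t(wt_{ij})$ for a term of \eqref{eq:monk}. Conversely, each $wt_{ij}$ in \eqref{eq:monk} is increasing on $I_t$, since $x_i\Sch_w\in A_t$. Its word thus has $\ell(w)+1$ inversions and occurs in \eqref{eq:M}. In both formulas the sign is positive exactly when $i$ is the smaller of the exchanged letters.
\end{proof}

We identify the boundary \eqref{eq:boundary} with the triple of words
\[
\lambda=\word_3(\rho),\qquad \mu=\word_1(\pi),\qquad \nu=\word_2(\tau),
\]
and we also use $\lambda,\mu,\nu$ as names for the NW, NE and S sides. If $\sigma=w_0\tau$, then the label on the S side that comes from $i$ is in position $\sigma(i)$ from the left.

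\subsection{Puzzles and charge}

A \textbf{prepuzzle} is defined like a puzzle, with \eqref{eq:pieces} relaxed as in the table below. The table also gives the \textbf{charge} $\ch$ of each piece, which is the inversion charge of \cite{KZ3}.
\[
\begin{array}{l|l|l}
\theta&\text{condition}&\ch(R,\theta,F)\\ \hline
\dn i&R=F\sqcup\{i\}&\#\{x\in F:x<i\}\\
\up i&F=R\sqcup\{i\}&\#\{x\in R:x>i\}\\
\ev&R=F\text{ has even size}&\lfloor|R|/2\rfloor\\
\od&R=F\text{ has odd size}&\lfloor|R|/2\rfloor
\end{array}
\]
The charge of a prepuzzle is the sum of the charges of its pieces. Puzzles are exactly the prepuzzles of charge $0$.

The edges whose labels involve a given $i\in[n]$ link up into paths. These move from left to right, crossing an edge $\dn i$ downwards and an edge $\up i$ upwards, and they can end only on the boundary. Hence a letter that is absent from the boundary is absent from the prepuzzle.

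We will twice \textbf{sweep} the triangle. Start with the S side, viewed as a lattice path from left to right, and push it across one unit triangle at a time until it becomes the NW side followed by the NE side. Crossing an upward triangle replaces a horizontal edge by a rising and then a falling edge. Crossing a downward triangle replaces a falling and then a rising edge by a horizontal edge.

The next lemma extends the charge formula of \cite{KZ3} to our boundaries. The use of an antisymmetric form in its proof follows \cite{KZ1}.

\begin{lemma}\label{lem:charge}
Every prepuzzle with the boundary of $(\pi,\tau,\rho)$ has charge
$\binom n2-\ell(\pi)-\ell(\tau)-\ell(\rho)$.
\end{lemma}

\begin{proof}
Put $\sigma=w_0\tau$ and $n_t=|I_t|$. Let $\ell_{tu}(w)$ count the pairs $i<j$ with $i\in I_t$, $j\in I_u$ and $w(i)>w(j)$. Thus $\ell_{11}(\pi)=\ell_{33}(\rho)=0$ and $\ell_{22}(\sigma)=\binom{n_2}2$. Let $B$ be the antisymmetric bilinear form with $B(\eps_i,\eps_j)=\sgn(i-j)$. Inspection of the four kinds of pieces gives
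\begin{align}
2\ch(R,\theta,F)&=\lfloor|R|/2\rfloor+\lfloor|F|/2\rfloor+B(\eps_R,\eps_F),\label{eq:c0}\\
\lfloor|R|/2\rfloor&=\lceil|F|/2\rceil-[\theta\text{ is }\od\text{ or some }\up i],\label{eq:c1}\\
\lfloor|F|/2\rfloor&=\lceil|R|/2\rceil-[\theta\text{ is }\od\text{ or some }\dn i].\label{eq:c2}
\end{align}
We sum each term on the right of \eqref{eq:c0} over all pieces.

For $0\le a<n$, consider the triangle of side $n-a$ in the SE corner. Add \eqref{eq:c1} over its upward pieces and subtract it over its downward pieces. The interior edges cancel, so the sum of $\lfloor|R|/2\rfloor$ along its left side is
\[
\#\{i\in I_1:\sigma(i)>a\}-\#\{i\in I_1:\pi(i)>a\}.
\]
Now sum over $a$. The rising edges on the NW side contribute $0$, and every other rising edge belongs to two pieces. Therefore
\begin{equation}\label{eq:s1}
\tfrac12\sum_{\text{pieces}}\lfloor|R|/2\rfloor=\sum_{i\in I_1}(\sigma(i)-\pi(i))=(\ell_{12}+\ell_{13})(\sigma)-(\ell_{12}+\ell_{13})(\pi).
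\end{equation}
The same argument with \eqref{eq:c2} and the SW corner gives
\begin{equation}\label{eq:s2}
\tfrac12\sum_{\text{pieces}}\lfloor|F|/2\rfloor=\sum_{j\in I_3}(\rho(j)-\sigma(j))=(\ell_{13}+\ell_{23})(\sigma)-(\ell_{13}+\ell_{23})(\rho).
\end{equation}

For the last term, assign the vector $\eps_R$ to a rising edge labelled $R$, and $-\eps_F$ to a falling edge labelled $F$. Assign $\eps_i,-\eps_i,0,0$ to the labels $\dn i,\up i,\ev,\od$. In each piece, the horizontal vector is the sum of the other two. For a lattice path with vectors $z_1,z_2,\dots$, put $Q=\sum_{a<b}B(z_a,z_b)$. Sweeping across a piece of either orientation lowers $Q$ by $B(\eps_R,\eps_F)$. The first and last values are
\begin{align*}
Q_{\rm first}&=2(\ell_{11}+\ell_{33}-\ell_{13})(\sigma)-\tbinom{n_1}2-\tbinom{n_3}2+n_1n_3,\\
Q_{\rm last}&=2(\ell_{11}+\ell_{12}+\ell_{22})(\rho)-\tbinom{n_1+n_2}2
+2(\ell_{22}+\ell_{23}+\ell_{33})(\pi)-\tbinom{n_2+n_3}2\\
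&\qquad+n_1n_2+n_1n_3+n_2n_3,
\end{align*}
where the final line is $B(\eps_{I_1\cup I_2},-\eps_{I_2\cup I_3})$. Hence
\begin{equation}\label{eq:s3}
\begin{split}
\tfrac12\sum_{\text{pieces}}B(\eps_R,\eps_F)={}&(\ell_{11}+\ell_{22}+\ell_{33}-\ell_{13})(\sigma)\\
&-(\ell_{11}+\ell_{12}+\ell_{22})(\rho)-(\ell_{22}+\ell_{23}+\ell_{33})(\pi).
\end{split}
\end{equation}
The sum of \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3} is $\ell(\sigma)-\ell(\pi)-\ell(\rho)$, as required.
\end{proof}

Let $W$ be the complex vector space whose basis is the set of boundaries $(\lambda,\mu,\nu)$. Define a linear form $Z$ on $W$ by
\[
Z(\lambda,\mu,\nu)=\sum_{\text{prepuzzles }P\text{ with boundary }(\lambda,\mu,\nu)}(-1)^{\ch(P)}.
\]
By Lemma~\ref{lem:charge}, $Z$ vanishes on boundaries with more than $\binom n2$ inversions in total, and it agrees with $N$ on boundaries with exactly $\binom n2$. The same lemma shows that $N$ vanishes unless there are exactly $\binom n2$ inversions.

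\section{Moving a variable between two sides}

For a side $Y\in\{\lambda,\mu,\nu\}$ on which the letter $i$ occurs, let $M_i^Y$ be the operator on $W$ that applies $M_i$ to the word on that side. This section proves the following.

\begin{proposition}\label{prop:move}
Let $i\in[n]$, and let $Y,Y'$ be the two sides on which the letter $i$ occurs. Then $Z\circ M_i^Y=Z\circ M_i^{Y'}$.
\end{proposition}

We first interpret the signed pieces as Clifford multiplication. Next we find an operator that commutes with every step of the sweep. Finally we compute that operator on the boundary.

\subsection{A Clifford module}

Let $V$ be the complex vector space with basis $v_\beta$, for $\beta\in\{\pm\eps_0,\dots,\pm\eps_n\}$, and with the symmetric form $(v_\beta,v_{\beta'})=[\beta=-\beta']$. Its Clifford algebra has the relations $vv'+v'v=(v,v')$.

Let $\Lambda$ have the basis $|X\rangle$, for $X\subseteq[n]$, with dual basis $\langle X|$. Define operators on $\Lambda$ by
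\[
\psi_i|X\rangle=[i\notin X]\,(-1)^{\#\{x\in X:\,x<i\}}|X\cup\{i\}\rangle,\qquad
D|X\rangle=(-1)^{\lfloor|X|/2\rfloor}|X\rangle .
\]
Let $\psi_i^*$ be the transpose of $\psi_i$. Let $\Pi_0$ and $\Pi_1$ be the projections onto the spans of the sets of even and of odd size, and put $\Pi=\Pi_0-\Pi_1$. We have
\begin{equation}\label{eq:fermion}
\psi_i\psi_j+\psi_j\psi_i=0,\quad \psi_i\psi_j^*+\psi_j^*\psi_i=[i=j],\quad \Pi\psi_i=-\psi_i\Pi,\quad D\psi_i=\psi_iD\Pi,
\end{equation}
together with the transposed identities.

Take two copies $\Lambda_+$ and $\Lambda_-$ of $\Lambda$, for the rising and the falling edges respectively. The following table identifies the horizontal labels with a basis of $V$, and lets them act on $\Lambda_+\oplus\Lambda_-$, exchanging the two summands.
\[
\begin{array}{c|c|c|c}
\text{label}&\text{vector}&\Lambda_+\to\Lambda_-&\Lambda_-\to\Lambda_+\\ \hline
\up i&v_{\eps_i}&\psi_i\Pi&\psi_i\\
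\dn i&v_{-\eps_i}&\psi_i^*&\Pi\psi_i^*\\
\od&v_{\eps_0}&D\Pi_1&-D\Pi_0\\
\ev&-v_{-\eps_0}&D\Pi_0&-D\Pi_1
\end{array}
\]
Let $\theta^\vee$ denote the dual basis with respect to the form. Thus $(\up i)^\vee=\dn i$, $(\dn i)^\vee=\up i$, $\od^\vee=-\ev$ and $\ev^\vee=-\od$.

\begin{lemma}\label{lem:clifford}
This action makes $\Lambda_+\oplus\Lambda_-$ a module over the Clifford algebra. For $|R\rangle\in\Lambda_+$ and $|F\rangle\in\Lambda_-$, both $\langle F|\theta|R\rangle$ and $\langle R|\theta^\vee|F\rangle$ equal $(-1)^{\ch(R,\theta,F)}$ if $(R,\theta,F)$ is a prepuzzle piece, and both are $0$ otherwise.
\end{lemma}

\begin{proof}
The matrix entries can be read from the table. The relations between two arrows follow from the first three identities in \eqref{eq:fermion}. Since $D^2=1$, the operators $\ev$ and $\od$ have square $0$ and anticommutator $-1$.

It remains to consider an arrow and a parity label. Say the latter acts by $D\Pi_p$ on $\Lambda_+$ and by $-D\Pi_{1-p}$ on $\Lambda_-$. Its anticommutator with $\up i$ acts on $\Lambda_+$ and $\Lambda_-$ by
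\[
(\psi_iD-D\psi_i\Pi)\Pi_p\qquad\text{and}\qquad(D\psi_i-\psi_i\Pi D)\Pi_{1-p}.
\]
Its anticommutator with $\dn i$ acts by
\[
(\Pi\psi_i^*D-D\psi_i^*)\Pi_p\qquad\text{and}\qquad(D\Pi\psi_i^*-\psi_i^*D)\Pi_{1-p}.
\]
All four vanish, by the last identity in \eqref{eq:fermion} and its transpose.
\end{proof}

The commutators $vv'-v'v$ span a Lie algebra $\g\cong\mathfrak{so}(V)$ inside the Clifford algebra. It acts on $V$ by commutators, and on $\Lambda_+$ and $\Lambda_-$ by multiplication. The elements $H_a=v_{\eps_a}v_{-\eps_a}-\frac12$, for $0\le a\le n$, span a Cartan subalgebra, and we regard $\eps_0,\dots,\eps_n$ as the dual basis. The roots are the sums $\gamma=\beta+\beta'$ with $\beta,\beta'\in\{\pm\eps_0,\dots,\pm\eps_n\}$ and $\beta\neq\pm\beta'$. For each pair $\pm\gamma$ of roots we take the root vectors
\[
e_\gamma=v_\beta v_{\beta'},\qquad e_{-\gamma}=v_{-\beta'}v_{-\beta}.
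\]
Their commutator is the coroot of $\gamma$. Exchanging $\beta$ and $\beta'$ changes the sign of both, so $e_\gamma\otimes e_{-\gamma}$ involves no choice.

The weights of $V$ are the $\pm\eps_a$. A basis vector $|X\rangle$ of $\Lambda_\pm$ has weight $\eps_{\widetilde X}-\delta$, where $\delta=\frac12(\eps_0+\dots+\eps_n)$. Here $\widetilde X$ is whichever of $X$ and $X\cup\{0\}$ has odd size for $\Lambda_+$, and even size for $\Lambda_-$. In particular, all weight spaces of these three modules are one-dimensional.

\subsection{An operator that commutes with the pieces}

Attach the module $\Lambda_+^*$ to each rising edge, $\Lambda_-$ to each falling edge, and $V$ to each horizontal edge. To a lattice path attach the tensor product of the modules of its edges, from left to right. Define
\begin{align*}
\varphi&\colon V\to\Lambda_+^*\otimes\Lambda_-=\Hom(\Lambda_+,\Lambda_-),&\varphi(v)&=v|_{\Lambda_+},\\
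\chi&\colon\Lambda_-\otimes\Lambda_+^*\to V,&(\chi(f\otimes\xi),v)&=\xi(vf).
\end{align*}
Both maps are $\g$-equivariant. Sweep the triangle, applying $\varphi$ at each upward piece and $\chi$ at each downward piece. The composite is a $\g$-equivariant map
\[
\Phi\colon V^{\otimes n}\to(\Lambda_+^*)^{\otimes n}\otimes\Lambda_-^{\otimes n}.
\]
By Lemma~\ref{lem:clifford}, its matrix entries are sums of $(-1)^{\ch}$ over prepuzzles. Regard $W$ as a subspace of
\[
\mathcal T=\Lambda_+^{\otimes n}\otimes(\Lambda_-^*)^{\otimes n}\otimes V^{\otimes n},
\]
where the $3n$ factors are listed clockwise around the boundary. Pairing the first $2n$ factors with $\Phi$ of the last $n$, taken in reverse order, extends $Z$ to a $\g$-invariant linear form on $\mathcal T$. We again call it $Z$.

Fix $i\in[n]$ for the rest of this section, and put $H=H_i$ and $c=n-1$. Sums over $\gamma$ run over all roots unless a range is given.

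\begin{lemma}\label{lem:key}
For every $v\in V$, the identity $\sum_\gamma\gamma(H)\,e_\gamma\,v\,e_{-\gamma}=c\,(Hv+vH)$ holds in the Clifford algebra.
\end{lemma}

\begin{proof}
Put $a=v_{\eps_i}$ and $a^*=v_{-\eps_i}$, so that $2H=aa^*-a^*a$. Let $\beta$ run over the $2n$ vectors $\pm\eps_j$ with $0\le j\le n$ and $j\neq i$. The left side is
\[
\sum_\beta\bigl(a\,v_\beta\,v\,v_{-\beta}\,a^*-v_{-\beta}\,a^*\,v\,a\,v_\beta\bigr).
\]
If $v$ is $a$ or $a^*$, every term vanishes, and so does $Hv+vH$. Any other basis vector $v$ anticommutes with $a$ and $a^*$. From $\sum_\beta v_\beta v_{-\beta}=n$ we get $\sum_\beta v_\beta\,v\,v_{-\beta}=v-nv=-cv$. The left side is then $cv\,(aa^*-a^*a)=2cvH$, and $v$ commutes with $H$.
\end{proof}

On the module of a lattice path, define
\[
J=\sum_a u_aH^{(a)}+\sum_{a<b}\sum_\gamma\gamma(H)\,e_\gamma^{(a)}e_{-\gamma}^{(b)}.
\]
A superscript indicates the tensor factor acted on, and $u_a$ is $c$, $-c$ or $0$ according as the $a$th edge is rising, falling or horizontal.

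\begin{lemma}\label{lem:J}
$J\Phi=\Phi J$.
\end{lemma}

\begin{proof}
Consider one step of the sweep. Fix an edge that is not involved in the step. For each $\gamma$, the terms of $J$ that couple this edge to the changing edges add up to the action of $e_{\pm\gamma}$ on the product of the changing factors. They commute with the step because $\varphi$ and $\chi$ are equivariant. Since $J=0$ on a single factor $V$, it remains to show $J\varphi=0$ and $\chi J=0$.

For $x,y\in\g$, the operator $x\otimes y$ sends $T\in\Hom(\Lambda_+,\Lambda_-)$ to $-yTx$. Hence $J\varphi(v)$ is the restriction to $\Lambda_+$ of
\[
\Delta(v)=-c\,vH-c\,Hv-\sum_\gamma\gamma(H)\,e_{-\gamma}\,v\,e_\gamma .
\]
Likewise $(\chi J(f\otimes\xi),v)=\xi(\Delta(v)f)$. Replacing $\gamma$ by $-\gamma$ and applying Lemma~\ref{lem:key} gives $\Delta(v)=0$.
\end{proof}

\subsection{Restriction to the boundary}

The letters of $\lambda$, $\mu$ and $\nu$ are weight vectors in $\Lambda_+$, $\Lambda_-^*$ and $V$. Their weights are the entries below, plus the shift in the last column.
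\begin{equation}\label{eq:weights}
\begin{array}{c|ccc|c}
&j\in I_1&j\in I_2&j\in I_3&\text{shift}\\ \hline
\lambda&\eps_j&\eps_j&\eps_0\ (\text{blank})&-\delta\\
\mu&\eps_0\ (\text{blank})&-\eps_j&-\eps_j&\delta-\eps_0\\
\nu&-\eps_j&\eps_0\ (\text{blank})&\eps_j&0
\end{array}
\end{equation}

\begin{lemma}\label{lem:swap}
Let $p,q$ be letters of the same side, and let $\gamma$ be a root. Then $e_\gamma p\otimes e_{-\gamma}q$ equals $q\otimes p$ if $\gamma=\wt q-\wt p$, and it is $0$ otherwise.
\end{lemma}

\begin{proof}
Up to order, $\wt p+\wt q$ is a sum of two weights of the module in only one way. On $\nu$ this holds because no two letters have opposite weights. On $\lambda$ the sets $\widetilde X$ are singletons, and a multiset of size two splits into two odd sets in only one way. On $\mu$ they are $\varnothing$ or of the form $\{0,j\}$, and the multiset union of two such sets splits into two even sets in only one way. So the tensor is zero unless $\wt p+\gamma=\wt q$.

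In that case $p$ and $q$ span the two-dimensional representation of the $\mathfrak{sl}_2$ generated by $e_{\pm\gamma}$, since no $\gamma$-string in these modules has more than two weights. Thus $e_\gamma p=zq$ and $e_{-\gamma}q=z^{-1}p$ for some $z\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:move}]
For operators $T,T'$ on $\mathcal T$, write $T\equiv T'$ if there is a constant $\kappa$ such that $Z(Tm)-Z(T'm)=\kappa Z(m)$ for all $m\in W$. For a side $Y$ and a root $\gamma$, put
\[
E^Y_\gamma=\sum_ae_\gamma^{(a)},\qquad P^Y_\gamma=\sum_{a<b}e_\gamma^{(a)}e_{-\gamma}^{(b)},
\]
where $a,b$ run over the edges of $Y$ in clockwise order.

\smallskip
\emph{Step 1: rewriting Lemma~\ref{lem:J}.}
All words on a given side are rearrangements of one another. So an element of the Cartan subalgebra acting on one side is a scalar on $W$, and so is $\sum_ae_\gamma^{(a)}e_{-\gamma}^{(a)}$. It follows that
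\begin{equation}\label{eq:EE}
E^Y_{-\gamma}E^Y_\gamma\equiv E^Y_\gamma E^Y_{-\gamma}\equiv P^Y_\gamma+P^Y_{-\gamma}.
\end{equation}
In $J\Phi=\Phi J$, transpose the first $J$ onto the sides $\lambda$ and $\mu$. Its terms $u_aH^{(a)}$ add up to a scalar on $W$, and in its quadratic terms the two signs from dualizing cancel. The second $J$ is $-\sum_\gamma\gamma(H)P^\nu_\gamma$, because the clockwise order on $\nu$ is from right to left. Therefore
\begin{equation}\label{eq:first}
\sum_\gamma\gamma(H)\bigl(P^\lambda_\gamma+P^\mu_\gamma+P^\nu_\gamma+E^\lambda_\gamma E^\mu_{-\gamma}\bigr)\equiv0.
\end{equation}

The invariance of $Z$ says that $Z\circ(E^\lambda_{\gamma}+E^\mu_{\gamma}+E^\nu_{\gamma})=0$ on all of $\mathcal T$, for every root $\gamma$. Operators on different sides commute. Using invariance twice, we get
\[
E^\nu_\gamma E^\nu_{-\gamma}\equiv(E^\lambda_{-\gamma}+E^\mu_{-\gamma})(E^\lambda_\gamma+E^\mu_\gamma).
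\]
By \eqref{eq:EE}, this can be written as
\[
P^\lambda_{-\gamma}+P^\mu_{-\gamma}-P^\nu_\gamma+E^\lambda_{-\gamma}E^\mu_\gamma\equiv-\bigl(P^\lambda_\gamma+P^\mu_\gamma-P^\nu_{-\gamma}+E^\lambda_\gamma E^\mu_{-\gamma}\bigr).
\]
Let $\Gamma$ be any set that contains exactly one root from each pair $\pm\gamma$. Combine the terms for $\gamma$ and $-\gamma$ in \eqref{eq:first}, apply the last relation, and divide by $2$. The result is
\begin{equation}\label{eq:second}
\sum_{\gamma\in\Gamma}\gamma(H)\bigl(P^\lambda_\gamma+P^\mu_\gamma-P^\nu_{-\gamma}+E^\lambda_\gamma E^\mu_{-\gamma}\bigr)\equiv0.
\end{equation}

\smallskip
\emph{Step 2: removing the terms that involve two sides.}
Let $\Gamma$ consist of the following roots:
\[
\begin{array}{lll}
\text{(a)}&-\eps_j-\eps_k,&0\le j<k\le n;\\
\text{(b)}&\eps_j-\eps_k,&1\le j<k\text{ with }k\in I_3;\\
\text{(c)}&\eps_0-\eps_j,&1\le j\le n;\\
\text{(d)}&\eps_k-\eps_j,&j<k\le s\text{ with }j\in I_1;\\
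\text{(e)}&\eps_k-\eps_j,&j<k\text{ with }j,k\in I_2.
\end{array}
\]

A letter of $\lambda$ has weight $\eps_l-\delta$ with $l\notin I_3$. In cases (a) and (b) the vector $\eps_l+\gamma$ has a negative coordinate, so $e_\gamma$ kills the letter.

A letter of $\mu$ has weight $\delta-\eps_{\widetilde X}$, where $\widetilde X$ is $\varnothing$ or $\{0,l\}$ with $l\in I_2\cup I_3$. In cases (c) and (d) the vector $\eps_{\widetilde X}+\gamma$ has a coordinate equal to $-1$ or $2$, so $e_{-\gamma}$ kills the letter. Thus $E^\lambda_\gamma E^\mu_{-\gamma}$ vanishes on $W$ in cases (a)--(d).

Case (e) comes from two distinct letters shared by the slanted sides, and here the term need not vanish. However, $e_\gamma$ kills every letter of $\nu$. The invariance of $Z$ and \eqref{eq:EE} then give
\[
E^\lambda_\gamma E^\mu_{-\gamma}\equiv-E^\mu_\gamma E^\mu_{-\gamma}\equiv-P^\mu_\gamma-P^\mu_{-\gamma}.
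\]
Let $\Gamma_\lambda=\Gamma$ and $\Gamma_\nu=-\Gamma$, and let $\Gamma_\mu$ be $\Gamma$ with the roots of type (e) negated. Then \eqref{eq:second} becomes
\begin{equation}\label{eq:third}
\sum_{Y\in\{\lambda,\mu,\nu\}}\ \sum_{\gamma\in\Gamma_Y}\gamma(H)P^Y_\gamma\equiv0.
\end{equation}

\smallskip
\emph{Step 3: recognizing $M_i$.}
We claim that $\wt q-\wt p\in\Gamma_Y$ whenever $p<q$ are letters of $Y$. This is read from \eqref{eq:weights}.
\begin{itemize}
\item On $\lambda$ the differences are $\eps_k-\eps_j$ with $1\le j<k\le s$, of type (d) or (e), and $\eps_0-\eps_j$, of type (c).
\item On $\mu$ they are $-\eps_j-\eps_0$, of type (a), and $\eps_j-\eps_k$ with $r<j<k$, which is of type (b) or the negative of type (e).
\item On $\nu$ the difference is the negative of a root of $\Gamma$. That root has type (d) if $p,q\in I_1$, type (a) if only $p$ is in $I_1$, type (c) if $p$ is the blank, and type (b) if $p,q\in I_3$.
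\end{itemize}
No $\Gamma_Y$ contains two opposite roots. By Lemma~\ref{lem:swap}, the inner sum in \eqref{eq:third} therefore sends a word $y$ on the side $Y$ to
\[
\sum_{a<b,\ y_a<y_b}(\wt y_b-\wt y_a)(H_i)\;y^{ab}.
\]
This is $-M_iy$ if the entry for $i$ in \eqref{eq:weights} is $\eps_i$, it is $M_iy$ if that entry is $-\eps_i$, and it is $0$ if $i$ has been replaced by the blank. Each of the three possibilities occurs on exactly one side.

So \eqref{eq:third} says that $Z\circ(M_i^Y-M_i^{Y'})=\kappa Z$ on $W$ for some constant $\kappa$. The operator $M_i^Y-M_i^{Y'}$ preserves $W$ and raises the total number of inversions, so it is nilpotent. Hence $\kappa^pZ=0$ on $W$ for large $p$, and thus $\kappa Z=0$ on $W$.
\end{proof}

\section{Schubert products for permutations with complementary ascents}

\subsection{Puzzles with the identity on one side}

\begin{lemma}\label{lem:id}
If $\pi$ is increasing on $I_1$ and $\rho$ is increasing on $I_3$, then $N(\pi,\mathrm{id},\rho)=[\pi=w_0\rho]$.
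\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=1$ is immediate. From left to right, the S side reads
\[
\up n,\ \dots,\ \up{(s+1)},\quad\underbrace{\od,\ \dots,\ \od}_{s-r},\quad\dn r,\ \dots,\ \dn1 .
\]
Let $L$ and $L'$ be the labels at the left and right ends of the bottom row. They have size at most one, with $L\subseteq[1,s]$ and $L'\subseteq[r+1,n]$. Read the slanted labels of this row from left to right. A downward piece adjoins a new minimum, deletes the maximum, or preserves a set of size at most one.

Consider the downward piece between the base labels $\up j$ and $\up{(j-1)}$. Its left label has maximum $j$, and its right label has all elements below $j-1$. So it deletes $j$, and its top label is $\up j$. Hence, if $I_3\neq\varnothing$, the first run of base labels ends with the set $L\sqcup\{s+1\}$. In the same way, the piece between $\dn{(j+1)}$ and $\dn j$ has top label $\dn j$, and if $I_1\ne\varnothing$, the last run begins with the set $L'\sqcup\{r\}$. In the middle run all slanted labels are the same singleton $\{k\}$, and all top labels are $\od$.

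We claim that the row can be filled exactly in the following cases, and then uniquely:
\begin{enumerate}
\item[(i)] $L=\{r\}$ and $L'=\varnothing$;
\item[(ii)] $L=L'=\{k\}$ with $k\in I_2$;
\item[(iii)] $L=\varnothing$ and $L'=\{s+1\}$.
\end{enumerate}
Moreover, the top of the row is the S side with $\dn r$, one $\od$, or $\up{(s+1)}$ removed, respectively.

Suppose first that $I_2\neq\varnothing$. If $I_3=\varnothing$, then $L=\{k\}$. Otherwise one piece leads from $L\sqcup\{s+1\}$ to $\{k\}$. Either $L=\{k\}$ and its top label is $\up{(s+1)}$, or $L=\varnothing$, $k=s+1$ and its top label is $\od$. Similarly $L'=\{k\}$ if $I_1=\varnothing$. Otherwise either $L'=\{k\}$ with top label $\dn r$, or $L'=\varnothing$ and $k=r$ with top label $\od$. Since $r\ne s+1$, this gives the three cases.

Suppose next that $I_2=\varnothing$. If $I_3=\varnothing$, then $L=L'\sqcup\{r\}$, which is (i). If $I_1=\varnothing$, then $L'=L\sqcup\{s+1\}$, which is (iii). Otherwise one piece leads from $L\sqcup\{s+1\}$ to $L'\sqcup\{r\}$. These sets are not the same singleton, so their sizes are $2,1$ or $1,2$. This gives (i) with top label $\up{(s+1)}$, or (iii) with top label $\dn r$. The claim follows.

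Because $\pi$ is increasing on $I_1$ and $\rho$ is increasing on $I_3$, one of (i)--(iii) holds if and only if $\rho^{-1}(1)=\pi^{-1}(n)$. This common letter is then absent from the boundary of the remaining triangle, and hence from its interior. After renumbering the letters, the remaining triangle has a boundary of the same form. Its permutations $\pi',\rho'\in S_{n-1}$ are obtained by deleting the value $n$ from $\pi$ and the value $1$ from $\rho$. Finally, $\pi=w_0\rho$ holds if and only if $\rho^{-1}(1)=\pi^{-1}(n)$ and $\pi'=w_0\rho'$ in $S_{n-1}$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $0\le r\le s\le n$, and let $(\pi,\tau,\rho)$ be a triple in $S_n$ with complementary ascents at $(r,s)$. Then
\[
\int\Sch_\pi\Sch_\tau\Sch_\rho=N_{r,s}(\pi,\tau,\rho).
\]
Equivalently, $c_{\pi,\rho}^\sigma=N_{r,s}(\pi,w_0\sigma,\rho)$ whenever $\Des(\pi)\subseteq[r,n]$, $\Des(\rho)\subseteq[1,s]$ and $\Des(\sigma)\supseteq[r+1,s-1]$.
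\end{theorem}

\begin{proof}
Use the Schubert bases to extend $N$ to a trilinear form on $A_1\times A_2\times A_3$. We first show that
\begin{equation}\label{eq:balanced}
N(f,x_ig,h)=\begin{cases}N(f,g,x_ih)&\text{if }i\in I_1,\\ N(x_if,g,h)&\text{if }i\in I_3.\end{cases}
\end{equation}
We may assume that $f,g,h$ are Schubert classes. Both sides vanish by Lemma~\ref{lem:charge} unless their degrees add up to $\binom n2-1$. In that case, evaluate Proposition~\ref{prop:move} on the corresponding boundary. By Lemma~\ref{lem:monk}, each side of the resulting equation consists of the terms of Monk's rule, on which $Z=N$, and of terms with more than $\binom n2$ inversions, on which $Z=0$. This proves \eqref{eq:balanced}.

Lemma~\ref{lem:id} and \eqref{eq:dual} give $N(f,1,h)=\int fh$ for all $f\in A_1$ and $h\in A_3$. By Lemma~\ref{lem:gen}, $A_2$ is spanned by the products $g_1g_3$, where $g_t$ is a monomial in the variables indexed by $I_t$. The same lemma gives $fg_3\in A_1$ and $g_1h\in A_3$. Repeated use of \eqref{eq:balanced} now yields
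\[
N(f,g_1g_3,h)=N(fg_3,1,g_1h)=\int fg_1g_3h .
\]
So $N(f,g,h)=\int fgh$ on all of $A_1\times A_2\times A_3$. The second statement follows from \eqref{eq:dual}, since $w_0\sigma$ is increasing on $I_2$ exactly when $\sigma$ is decreasing there.
\end{proof}

\subsection{Whole products}

When both factors are increasing on one of the three intervals, the hypothesis on $\sigma$ can be removed by Knutson's descent-cycling \cite{Knutson}. Recall the sets $D_1,D_2,D_3$ from \eqref{eq:D}. The condition $\Des(w)\subseteq D_t$ says that $w$ is increasing on each of the two intervals other than $I_t$.

\begin{corollary}\label{cor:full}
Let $\{a,b,t\}=\{1,2,3\}$, and let $\pi,\rho,\sigma\in S_n$ with $\Des(\pi)\subseteq D_a$ and $\Des(\rho)\subseteq D_b$. Let $\omega\in S_n$ reverse $I_t$ and fix everything else. If $\sigma$ is not increasing on $I_t$, then $c_{\pi,\rho}^\sigma=0$. Otherwise
\[
c_{\pi,\rho}^\sigma=N_{r,s}(w_1,w_2,w_3),\qquad\text{where}\quad w_b=\pi,\quad w_a=\rho\omega,\quad w_t=w_0\sigma\omega .
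\]
\end{corollary}

\begin{proof}
Each $\partial_j$ is self-adjoint for the pairing $\int fg$, because $\partial_{w_0}$ factors through $\partial_j$ and $\partial_j(f\,\partial_jg)=\partial_jf\,\partial_jg$. Since $\omega$ is an involution, $\partial_\omega$ is self-adjoint as well. Both $\pi$ and $\rho$ are increasing on $I_t$, so $\Sch_\pi\Sch_\rho=\partial_\omega(\Sch_\pi\Sch_{\rho\omega})$. Therefore
\[
c_{\pi,\rho}^\sigma=\int\Sch_\pi\,\Sch_{\rho\omega}\,\partial_\omega\Sch_{w_0\sigma}.
\]
The last factor is $\Sch_{w_0\sigma\omega}$ if $\sigma$ is increasing on $I_t$, and it is $0$ otherwise. In the first case $\pi$, $\rho\omega$ and $w_0\sigma\omega$ are increasing on $I_b$, $I_a$ and $I_t$ respectively, so Theorem~\ref{thm:main} applies.
\end{proof}

The hypotheses on $\pi$ and $\rho$ do not depend on $n$. For large $n$, the corollary thus gives the complete expansion of the polynomial $\Sch_\pi\Sch_\rho$.

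\subsection{Several factors with a common last descent}

Huang \cite[Section 4.3]{Huang} also multiplies several Schubert polynomials whose descents lie in consecutive intervals. We can allow every factor one more descent, at a common position. Her setting is the case $s=n$ of the next statement.

\begin{corollary}
Let $1=k_0\le k_1\le\dots\le k_{m+1}=s\le n$ with $m\ge1$, and let $\pi_0,\dots,\pi_m\in S_n$ satisfy $\Des(\pi_j)\subseteq[k_j,k_{j+1}]\cup\{s\}$. Let $\omega$ reverse $[s+1,n]$. For $\sigma\in S_n$, the coefficient of $\Sch_\sigma$ in $\Sch_{\pi_0}\cdots\Sch_{\pi_m}$ is
\[
\sum\ \prod_{j=1}^mN_{k_j,s}(\pi_j,\ \sigma_{j-1}\omega,\ w_0\sigma_j\omega).
\]
The sum is over the sequences $\pi_0=\sigma_0,\sigma_1,\dots,\sigma_m=\sigma$ in $S_n$ with $\Des(\sigma_j)\subseteq[1,k_{j+1}]\cup\{s\}$ for all $j$.
\end{corollary}

\begin{proof}
Multiply in $A$, one factor at a time. The product $\Sch_{\pi_0}\cdots\Sch_{\pi_j}$ is killed by $\partial_l$ for $l\notin[1,k_{j+1}]\cup\{s\}$, so its terms $\Sch_{\sigma_j}$ satisfy the stated condition. Apply Corollary~\ref{cor:full} to the pair $(\pi_j,\sigma_{j-1})$, with $r=k_j$ and $(a,b,t)=(2,1,3)$.
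\end{proof}

\section{Connection to separated and almost separated descents}

For $r=s=k$, Theorem~\ref{thm:main} applies to every pair with separated descents at $k$, and to every $\sigma$. By the main theorem of \cite{Huang}, the nonzero puzzle counts are then Edelman--Greene coefficients of rectangular shape.

A pair of overlap $2$ satisfies $\Des(\pi)\subseteq D_3$ and $\Des(\rho)\subseteq D_1$, with $r=\min\Des(\pi)$ and $s=\max\Des(\rho)$. So the case $t=2$ of Corollary~\ref{cor:full} computes every cohomological constant covered by \cite[Theorem 2]{KZ3}. The cases $t=1$ and $t=3$ go further. For instance, they include all pairs with
\[
\Des(\pi)=\{k,k+1,\dots,2k\},\qquad\Des(\rho)=\{1,2,\dots,k\}\cup\{2k\}.
\]
Such a pair has overlap $k+1$ in one order and $2k$ in the other.

One can also try to reach a given problem from the earlier rules by permuting the three classes and by descent-cycling. The latter moves a descent from one of the three permutations to another, at a position where exactly one of them descends \cite{Knutson}. These operations do not account for Theorem~\ref{thm:main}.

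\begin{example}\label{ex:rigid}
The example in the introduction has $(\pi,\tau,\rho)=(143265,\,421653,\,215436)$, with descent sets
\[
\{2,3,5\},\qquad\{1,2,4,5\},\qquad\{1,3,4\}.
\]
Every position is a descent of exactly two of the permutations, so no descent can be cycled. Any two of the descent sets cover all five positions, so no two of the classes come from a common smaller flag variety. All six ordered pairs have overlap at least $3$.

The value $2$ can be confirmed without puzzles. We have $\Sch_\pi=\Sch_{143256}\Sch_{s_5}$ and $\Sch_\rho=\Sch_{s_1}\Sch_{125436}$. Moreover $\Sch_{143256}=e_1(x_1,x_2)e_2(x_1,x_2,x_3)-e_3(x_1,x_2,x_3)$, where the $e_j$ are elementary symmetric polynomials. The Pieri and Monk rules give, in $H^*(Fl_6)$,
\begin{align*}
\Sch_{143256}\Sch_{125436}&=\Sch_{146325}+\Sch_{254136}+\Sch_{156234}+\Sch_{163425}\\
&\qquad+\Sch_{164235}+\Sch_{245316}+\Sch_{253416}+\Sch_{345126},\\
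\Sch_{s_1}\Sch_{s_5}\Sch_\tau&=\Sch_{631452}+\Sch_{523641}+\Sch_{623451}+\Sch_{531642}.
\end{align*}
Under \eqref{eq:dual}, the first terms of the two sums are dual, as are the second terms, and there are no other dual pairs.
\end{example}

\section{Final remarks}

The theorem assigns a different permutation to each of the three intervals. Suppose one permutation could be assigned to two of them. Taking the remaining interval empty, we would obtain a rule for a Schur polynomial times an arbitrary Schubert polynomial, which is a well-known open problem; see \cite{Yu} for recent progress. With four or more intervals, some permutation must be used twice. So any extension of Theorem~\ref{thm:main} to further intervals of arbitrary lengths would have to solve that problem.

Our results concern ordinary cohomology only. The rules of \cite{KZ3} hold in $K$-theory, and for separated descents they hold equivariantly. We have not extended either statement to complementary ascents. A $K$-theoretic version must change something besides the pieces. For $r=0$ and $s=n$ the S side forces every horizontal label of a prepuzzle to be $\od$, so there is no prepuzzle unless $\pi=w_0\rho$. Yet for $n=3$ the class of a point occurs in the $K$-theoretic product of the two Schubert divisors.

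Finally, the proof of \eqref{eq:balanced} is algebraic. A bijective proof might lead to an insertion algorithm for these puzzles, and for $r=s$ to a bijection with Huang's tableaux.

\end{document}
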